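\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Dynamical degrees by averaging a polarization]{Dynamical degrees on abelian varieties by averaging a polarization}
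\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective self-morphism of an abelian variety over an algebraically closed field.
Hu proved that $f^*$ has the same spectral radius on $\ell$-adic cohomology of degree $2k$ as on cycles of codimension $k$ modulo numerical equivalence, and that its real eigenvalues in degree one have even multiplicity.
We give a short proof of both results.
An average over signs shows that an ample class stays nondegenerate when one discards its off-diagonal blocks for the real primary decomposition of $f^*$.
Products of the remaining blocks are algebraic classes that realize all the dynamical degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parity of eigenvalues}

The first cohomology group of a complex abelian variety is the direct sum of $H^{1,0}$ and its conjugate, so the eigenvalues of a self-morphism on it come in conjugate pairs.
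Hu showed that this remains true in positive characteristic.
Throughout, $\bk$ is an algebraically closed field, $\ell$ is a prime invertible in $\bk$, and $\ell$-adic eigenvalues are viewed as complex numbers through a fixed isomorphism $\iota\colon\ol\bQ_\ell\simeq\bC$.

\begin{theorem}[{cf.~\cite[Theorem~1.1]{Hu24}}]
\label{thm:parity}
Let $X$ be a $g$-dimensional abelian variety over $\bk$ and $f\colon X\to X$ a morphism.
The characteristic polynomial of $f^*$ on $H^1_{\et}(X,\bQ_\ell)$ can be written as
\begin{equation}
\label{eq:roots}
P(t)=\prod_{j=1}^g (t-\pi_j)(t-\ol\pi_j),\qquad \pi_j\in\bC,\quad |\pi_1|\ge\dots\ge|\pi_g|.
\end{equation}
\end{theorem}

\subsection{Comparison of dynamical degrees}

For a self-morphism $f$ of a smooth projective variety $X$ over $\bk$, the \emph{cohomological} and \emph{numerical dynamical degrees} are the spectral radii
\[
\chi_i(f)\coloneqq\rho\big(f^*|_{H^i_{\et}(X,\bQ_\ell)}\big),\qquad
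\lambda_k(f)\coloneqq\rho\big(f^*|_{\N^k(X)_\bR}\big).
\]
Here $\N^k(X)$ is the group of codimension-$k$ cycles modulo numerical equivalence, and a subscript denotes extension of scalars.
Equivalently, these numbers are the exponential growth rates of the norms of $(f^m)^*$.
Truong \cite[Question~2]{Truong} asked whether $\chi_{2k}=\lambda_k$, in a setting that also allows rational maps and correspondences.
The main theorem of \cite{Hu24} is this equality for surjective self-morphisms of abelian varieties.
We prove it in the following form, in which $f$ need not be surjective.

\begin{theorem}[{cf.~\cite[Theorem~1.9]{Hu24}}]
\label{thm:main}
In the situation of Theorem~\ref{thm:parity},
\[
\chi_{2k}(f)=\lambda_k(f)=|\pi_1\cdots\pi_k|^2\qquad(0\le k\le g).
\]
Moreover, for every $k$-element subset $I\subseteq\{1,\dots,g\}$, some eigenvalue of $f^*$ on $\N^k(X)_\bC$ has modulus $\prod_{j\in I}|\pi_j|^2$.
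\end{theorem}

Both theorems come from Proposition~\ref{prop:key}.
It provides $g$ divisor classes with nonzero product, each lying in the exterior square of a single real primary component of $H^1$.
Counting dimensions gives Theorem~\ref{thm:parity}, and multiplying $k$ of these classes gives Theorem~\ref{thm:main}.

\begin{remark}
We compare this argument with the earlier ones.
\begin{enumerate}[(1)]
\item Esnault and Srinivas \cite{ES13} treated automorphisms of surfaces, and Hu \cite{Hu19} treated abelian varieties for $k=1$.
The proof for all $k$ in \cite{Hu24} uses Albert's classification and the positivity of the Rosati involution.
It expresses $\lambda_k$ as a growth rate of intersection numbers, converts these into singular values by Riemann--Roch, and concludes with Yamamoto's theorem on the singular values of powers of a matrix.

\item Hu and Truong \cite[\S1.2]{HT} found a second proof, which extends to effective finite correspondences of abelian varieties.
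They compose $f$ with a correspondence acting on $H^i$ by $r^i$, and bound traces by comparing norms and degrees of cycles on $X\times X$.

\item Xie \cite[Theorem~1.1]{Xie24} proved $\chi_{2k}=\lambda_k$ for surjective self-morphisms of all smooth projective varieties, by composing with powers of Frobenius and applying Deligne's theorem.
On an abelian variety, multiplication by integers can replace Frobenius.
The argument then still uses the Lefschetz trace formula, norms attached to pseudoeffective cones in higher codimension, the growth-rate formula for $\lambda_k$, and the log-concavity of $k\mapsto\lambda_k$.

\item The proof below needs none of these tools and involves no growth estimates.
Its only positivity input is that globally generated line bundles have nonnegative intersection numbers.
It is specific to self-morphisms of abelian varieties, and does not recover the more general results in (2) and (3).
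\end{enumerate}
\end{remark}

\begin{remark}
The ingredients have precedents.
Extracting the block diagonal of a matrix by averaging is the \emph{pinching} operation of matrix analysis; see \cite{Bhatia}.
Clozel \cite{Clozel} used divisor classes adapted to an eigenspace decomposition of $H^1$ to study numerical equivalence on abelian varieties over finite fields.
Splitting a self-map according to a factorization over $\bQ$ of a polynomial that annihilates it is a familiar step in arithmetic dynamics (see, e.g., \cite{MS}); here the factorization is over $\bR$.
Finally, for a surjective self-morphism of any projective variety, Xie \cite[\S1]{Xie25} finds a big class in the sum of the generalized eigenspaces of $\N^1(X)_\bR$ for the ratios $\lambda_k/\lambda_{k-1}$.
No result of these papers is used below.
\end{remark}

\section{Preliminaries on abelian varieties}

From now on, $f$ is a self-morphism of an abelian variety $X$ of dimension $g\ge1$ over $\bk$.
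We trivialize the Tate twist and use the usual formalism of the cycle class map $\cl$: it commutes with pullbacks and products, and the trace map $\int$ sends the class of a zero-cycle to its degree (see \cite[\S1]{Kleiman}).

\begin{notation*}
We write:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{p{1.4cm}p{11.8cm}}
$H^i$ & the finite-dimensional complex vector space $H^i_{\et}(X,\bQ_\ell)\otimes_{\bQ_\ell,\iota}\bC$, with its Euclidean topology\\
$V,\ T$ & the space $H^1$ and the operator $f^*|_V$\\
$\A^k$ & the $\bC$-span in $H^{2k}$ of the classes of algebraic cycles\\
$L,\ h$ & a very ample line bundle on $X$ and its class in $\A^1$
\end{tabular}
\end{center}
\end{notation*}

The following textbook facts are all that we need about abelian varieties.

\begin{theorem}[{\cite[Theorem~15.1 and Corollary~2.2]{Milne}, \cite[\S19, Theorem~4]{Mumford}}]
\label{thm:standard}
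\leavevmode
\begin{enumerate}[\upshape(a)]
\item The space $H^1_{\et}(X,\bQ_\ell)$ is canonically dual to the rational Tate module $V_\ell(X)$, which has dimension $2g$, and the cohomology ring of $X$ is its exterior algebra.
\item Every self-morphism of $X$ is a group endomorphism followed by a translation.
\item The characteristic polynomial of a group endomorphism on $V_\ell(X)$ lies in $\bZ[t]$.
\end{enumerate}
\end{theorem}

Write $f=t_a\circ\alpha$ as in (b).
The translation $t_a$ acts trivially on cohomology, because its graph is algebraically equivalent to the diagonal.
Hence $T=\alpha^*|_V$, and its characteristic polynomial $P$ lies in $\bZ[t]$.
Since $V_\ell(X)$ is a module over the ring $\End(X)$, we also have
\begin{equation}
\label{eq:poly}
Q(\alpha)^*|_V=Q(T)\qquad\text{for all }Q\in\bZ[t].
\end{equation}

The next lemma is standard and holds on any smooth projective variety.

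\begin{lemma}[{cf.~\cite[\S2.1]{Xie24}}]
\label{lem:num}
There is an $f^*$-equivariant linear surjection $\nu\colon\A^k\to\N^k(X)_\bC$ sending $\cl(Z)$ to the numerical class of $Z$.
If $z\in\A^k$ and $zz'\ne0$ for some $z'\in\A^{g-k}$, then $\nu(z)\neq0$.
\end{lemma}

\begin{proof}
The intersection pairing between $\N^k(X)_\bQ$ and $\N^{g-k}(X)_\bQ$ is nondegenerate by definition, and remains so over $\bC$.
Thus a cycle $Z$ with complex coefficients vanishes in $\N^k(X)_\bC$ if and only if $\int\cl(Z)z'=0$ for all $z'\in\A^{g-k}$.
This shows that $\nu$ is well defined, and gives the last assertion because $\int\colon H^{2g}\to\bC$ is an isomorphism.
Surjectivity is clear, and equivariance holds because $\cl$ commutes with $f^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:parity}}

For a linear operator $u$ on $V$, set
\[
h_u\coloneqq(\Ext2u)(h)\in\Ext2V=H^2.
\]
Let $\bQ[T]\subseteq\bR[T]\subseteq\End_\bC(V)$ be the sets of polynomials in $T$ with rational and with real coefficients.

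\begin{lemma}
\label{lem:positive}
Let $u_1,\dots,u_m\in\bR[T]$.
Then each $h_{u_j}$ belongs to $\A^1$, and
\[
\int(h+h_{u_1}+\dots+h_{u_m})^g\in[1,\infty).
\]
\end{lemma}

\begin{proof}
The subspace $\A^1$ is closed in $H^2$, the half-line $[1,\infty)$ is closed in $\bC$, and $h_u$ depends continuously on $u$.
As $\bQ[T]$ is dense in $\bR[T]$, we may assume that all $u_j$ lie in $\bQ[T]$.
Choose an integer $n\ge1$ and $Q_j\in\bZ[t]$ with $nu_j=Q_j(T)$.
By \eqref{eq:poly}, $n^2h_{u_j}$ is the class of the line bundle $Q_j(\alpha)^*L$, so $h_{u_j}\in\A^1$.

These line bundles are globally generated, as is $L$.
Any $g$ globally generated line bundles have nonnegative intersection number, since one can successively choose effective divisors in their linear systems that meet properly.
So every term in the expansion of the integral is a nonnegative rational number, and one of the terms is $\int h^g\ge1$.
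\end{proof}

Factor $P=P_1\cdots P_s$, where the $P_i$ are powers of distinct monic irreducible polynomials in $\bR[t]$.
The set of roots of $P_i$ has the form $\{\omega_i,\ol\omega_i\}$, with $\omega_i$ possibly real.
We have
\[
V=V_1\oplus\dots\oplus V_s,\qquad V_i\coloneqq\ker P_i(T),\qquad\dim V_i=\deg P_i.
\]
By the Chinese remainder theorem in $\bR[t]$, the projector $e_i$ onto $V_i$ lies in $\bR[T]$.
Lemma~\ref{lem:positive} therefore gives
\[
\theta_i\coloneqq h_{e_i}\in\A^1\cap\Ext2V_i.
\]

\begin{proposition}
\label{prop:key}
Each $V_i$ has even dimension $2g_i$, and $\theta_1^{g_1}\cdots\theta_s^{g_s}\ne0$.
\end{proposition}

\begin{proof}
For $\varepsilon\in\{\pm1\}^s$, put $u_\varepsilon\coloneqq\sum_i\varepsilon_ie_i\in\bR[T]$.
If $v\in V_i$ and $w\in V_j$, then $\Ext2u_\varepsilon$ multiplies $v\wedge w$ by $\varepsilon_i\varepsilon_j$.
The average of this sign over all $\varepsilon$ is $1$ if $i=j$ and $0$ otherwise.
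So the average of the operators $\Ext2u_\varepsilon$ is $\sum_i\Ext2e_i$, and evaluating at $h$ gives
\[
\theta_1+\dots+\theta_s=2^{-s}\sum_{\varepsilon}h_{u_\varepsilon}.
\]
The summand for $\varepsilon=(1,\dots,1)$ is $h$ itself.
Hence $(\theta_1+\dots+\theta_s)^g\ne0$ by Lemma~\ref{lem:positive}.

It follows that some monomial $\theta_1^{g_1}\cdots\theta_s^{g_s}$ with $\sum_i g_i=g$ is nonzero.
Since $0\ne\theta_i^{g_i}\in\Ext{2g_i}V_i$, we have $2g_i\le\dim V_i$ for each $i$.
Both sides sum to $2g$, so all these inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By Proposition~\ref{prop:key}, $P_i$ has degree $2g_i$.
Thus $P_i=(t-\omega_i)^{g_i}(t-\ol\omega_i)^{g_i}$, whether or not $\omega_i$ is real.
Take for $\pi_1,\dots,\pi_g$ the numbers $\omega_i$, each repeated $g_i$ times, in order of nonincreasing modulus.
\end{proof}

\begin{remark}
If only parity is wanted, one can also use Weil's formula $P(a/b)=b^{-2g}\deg(a-b\alpha)$ for integers $a$ and $b\neq0$ \cite[\S19, Theorem~4]{Mumford}.
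It shows that $P$ is nonnegative on $\bQ$, hence on $\bR$, so that no real root has odd multiplicity.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Call a cohomology class \emph{pure of modulus $r$} if it lies in an $f^*$-stable subspace on which all eigenvalues of $f^*$ have modulus $r$.
For instance, $\theta_i\in\Ext2V_i$ is pure of modulus $|\omega_i|^2$.
A product of pure classes of moduli $r$ and $r'$ is pure of modulus $rr'$, because the product of two stable subspaces is an equivariant quotient of their tensor product.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eigenvalues of $f^*$ on $H^{2k}=\Ext{2k}V$ are the products of $2k$ of the $2g$ roots in \eqref{eq:roots}.
By Lemma~\ref{lem:num}, $\N^k(X)_\bC$ is an equivariant subquotient of $H^{2k}$.
Hence
\begin{equation}
\label{eq:easy}
\lambda_k(f)\le\chi_{2k}(f)=|\pi_1\cdots\pi_k|^2.
\end{equation}

Write the nonzero product of Proposition~\ref{prop:key} as $\eta_1\cdots\eta_g$, where each $\eta_j$ is one of the $\theta_i$, ordered so that $\eta_j$ is pure of modulus $|\pi_j|^2$.
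Given a $k$-element subset $I\subseteq\{1,\dots,g\}$, put
\[
z\coloneqq\prod_{j\in I}\eta_j\in\A^k,\qquad
z'\coloneqq\prod_{j\notin I}\eta_j\in\A^{g-k},\qquad
r\coloneqq\prod_{j\in I}|\pi_j|^2.
\]
Since $zz'\ne0$, Lemma~\ref{lem:num} gives $\nu(z)\ne0$.
The class $z$ is pure of modulus $r$, so it is killed by a polynomial in $f^*$ all of whose roots have modulus $r$.
The same polynomial kills $\nu(z)$, and therefore one of these roots is an eigenvalue of $f^*$ on $\N^k(X)_\bC$.
This proves the second assertion.
Taking $I=\{1,\dots,k\}$ shows that equality holds in \eqref{eq:easy}.
\end{proof}

\begin{remark}
Two known consequences can be read off.
\begin{enumerate}[(1)]
\item For $1\le k\le g$ we have $\chi_{2k-1}(f)=|\pi_1\cdots\pi_{k-1}|^2|\pi_k|$, and so $\chi_{2k-1}(f)^2=\lambda_{k-1}(f)\lambda_k(f)$, as in \cite[\S5]{Hu24}.
\item Suppose that $f^*L\simeq L^{\otimes q}$ for an integer $q\geq1$.
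Since $e_i$ commutes with $T$, we get $f^*\theta_i=q\theta_i$.
The class $\theta_i$ is nonzero and pure of modulus $|\omega_i|^2$, so $|\omega_i|=\sqrt q$.
For the Frobenius endomorphism, this is Weil's Riemann hypothesis for abelian varieties.
\end{enumerate}
\end{remark}

\end{document}
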